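\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Short lists with short programs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauwens, Makhlin, Vereshchagin and Zimand proved that from a string $x$ one
can compute a list of $|x|^2$ strings, one of which is a program for $x$ of
minimal length up to an additive constant. They also produced such a list in
polynomial time, with polynomial size and logarithmic overhead, and Teutsch
made this overhead constant. We give short proofs of these results. The
quadratic bound follows from a greedy assignment and one union bound. Earlier
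proofs of the polynomial-time bound invoke the disperser of Ta-Shma, Umans and
Zuckerman. We replace it by a two-step recursion, analyzed in full with a
Vandermonde determinant and Parseval's identity.
\end{abstract}

\section{Introduction}

No algorithm finds a shortest program for a given string, or even the length
of such a program, which is the Kolmogorov complexity of the string. One may
ask instead for a few candidates, one of which is right. For the complexity
itself this helps little: Beigel et al.~\cite{beigel} showed that linearly
many candidates are needed, and that many suffice trivially. For programs the
trivial list has exponential size, but Bauwens, Makhlin, Vereshchagin and
Zimand~\cite{bmvz} discovered that it can be cut down to quadratic size. The
purpose of this paper is to give simpler proofs of their upper bounds.

We use the terminology of~\cite{bmvz}. For a machine $U$, let $C_U(x)$ be the
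least length of a string $p$ with $U(p)=x$. Such a string $p$ is a
\emph{$c$-short program} for $x$ if $|p|\le C_U(x)+c$. All we use about a
\emph{standard} machine $U$ is that every machine $V$ has a total computable
translator $\tau$, with $|\tau(p)|\le |p|+O(1)$ and $U(\tau(p))=V(p)$ whenever
$V(p)$ is defined. In particular $C_U(x)\le C_V(x)+O(1)$. As in~\cite{bmvz},
statements about polynomial time assume that the translators run in polynomial
time. A \emph{list-approximator} for $c$-short programs maps each $x$ to a
finite list that includes a $c$-short program for $x$.

The main upper bound of~\cite{bmvz} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{bmvz}}]\label{t:quadratic}
Let $U$ be a standard machine. For some constant $c$ there is a computable
list-approximator for $c$-short programs whose list has $|x|^2$ elements for
every nonempty $x$.
\end{theorem}

The same paper shows that the quadratic order cannot be improved; we do not
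revisit its lower bounds. Its second upper bound~\cite[Theorem 1.3]{bmvz}
gives $O(\log|x|)$-short programs in polynomial time. We prove it in the
stronger form due to Teutsch.

\begin{theorem}[\cite{teutsch}]\label{t:fast}
Let $U$ be a standard machine. For some constant $c$ there is a
list-approximator for $c$-short programs that runs in time $\poly(|x|)$, and
hence has lists of size $\poly(|x|)$.
\end{theorem}

The simplest earlier proof of Theorem~\ref{t:fast} that we know is
Zimand's~\cite{zimand}. It quotes two results: the expander of Guruswami, Umans
and Vadhan~\cite{guv} and the disperser of Ta-Shma, Umans and
Zuckerman~\cite{tuz}. The disperser is also quoted in~\cite{bmvz,teutsch}. It
is where the difficulty lies, since it is assembled from a lossless condenser
and several earlier extractor and disperser constructions. The proof below
quotes no result on expanders, extractors or dispersers. Beyond textbook facts,
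it needs only that an irreducible polynomial over $\F_2$ of any given degree
$n$ can be found deterministically in time $\poly(n)$~\cite{shoup}. The price
is the exponent: our polynomial-time lists have size $O(|x|^{62})$, which we
have not tried to optimize, while Zimand obtains $O(|x|^{6+\varepsilon})$.

\smallskip
\textbf{Technical overview.}
For each length $k$ we offer $x$ a few candidate names of length $k$. Strings
with a program of length $k-2$ are enumerated, and each takes a candidate that
is still free. This is the on-line matching of Musatov, Romashchenko and
Shen~\cite{mrs}, on which~\cite{bmvz} is based. Some strings find all their
candidates taken. In~\cite{bmvz} they are passed down through a cascade of
further graphs. We instead use an idea of Muchnik~\cite{muchnik}, applied to
lists by Zimand~\cite{zimand}: if few strings are rejected, then each of them
has a shorter program, so no string is rejected at its own complexity. We
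arrange that at most $2^k/k$ strings are rejected, and the spare factor $k$
absorbs all constants.

For Theorem~\ref{t:quadratic}, the string $x$ gets $|x|$ random candidates.
They all fall into a given quarter of the names with probability $4^{-|x|}$.
These probabilities have a small sum over \emph{all} long strings, so one line
replaces the count over length profiles in~\cite{bmvz}.

For Theorem~\ref{t:fast}, we shorten $x$ to $k^3$ bits and cut the result into
a head and a tail in all possible ways. From the tail we recursively obtain a
seed, and with this seed we hash the head. Taking the seed for one block from
the next goes back to Nisan and Zuckerman~\cite{nz}, and trying many cuts is
the method of~\cite{ssz,nt,tashma,tuz}. The simplification comes from letting
the seed be as long as $k^{2/3}$. This is short enough that the recursion has
polynomial cost. It is also long enough that the hash function can be
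elementary: evaluate a few polynomials at a point of a large field, then
project along a line. Both operations are known, and we credit them where we
prove what we need about them.

\smallskip
\textbf{Paper organization.}
Section~\ref{s:matching} reduces Theorems~\ref{t:quadratic} and~\ref{t:fast}
to the combinatorial Theorems~\ref{t:random} and~\ref{t:explicit}. These are
proved in Section~\ref{s:upper}. The proof of Theorem~\ref{t:quadratic} is
complete at the end of Section~\ref{s:random}.

\section{From on-line matching to list-approximators}\label{s:matching}

We write $\mu(B)$ for the density of a set $B$ in the finite set under
consideration. Logarithms are binary.

\begin{definition}
Suppose that a set $\Gamma_k(x)\subseteq\zo^k$ is given for every string $x$
and every $k$ with $1\le k<|x|$. The family $\Gamma$ is \emph{dispersing} if,
for every $k$ and every $B\subseteq\zo^k$ with $\mu(B)\le 1/4$, at most $2^k/k$
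strings $x$ satisfy $\Gamma_k(x)\subseteq B$. It is \emph{computable} if an
algorithm lists $\Gamma_k(x)$ given $k$ and $x$, and \emph{explicit} if the
algorithm runs in time $\poly(|x|)$.
\end{definition}

\begin{theorem}[Dispersing family $\Rightarrow$ list-approximator]\label{t:reduction}
Let $\Gamma$ be a computable dispersing family and $U$ a standard machine.
There is a computable list-approximator $f$ for $O(1)$-short programs with
\[
|f(x)|\le 1+\sum_{1\le k<|x|}|\Gamma_k(x)|.
\]
If $\Gamma$ is explicit, then $f$ runs in polynomial time.
\end{theorem}

\begin{proof}
For each $k\ge2$ run the following process, called \emph{level $k$}. Enumerate
without repetition the strings $x$ with $|x|>k$ that have a $U$-program of
length $k-2$. When $x$ appears, it takes the first element of $\Gamma_k(x)$
that is not yet taken. If there is none, $x$ is \emph{rejected}. Let $V(0p)$ be
the string that takes $p$ at level $|p|$, if there is one, and let $V(1x)=x$.
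Let $\tau$ translate the machine $V$ into $U$, and put
\[
f(x)=\{\tau(1x)\}\cup\{\tau(0p): p\in\Gamma_k(x),\ 1\le k<|x|\}.
\]
The bounds on size and time are immediate.

The set $B$ of all strings ever taken at level $k$ has at most $2^{k-2}$
elements, and $\Gamma_k(x)\subseteq B$ for every rejected $x$. So level $k$
rejects at most $2^k/k$ strings. Give the $i$th of them the number
\[
i+\sum_{1\le j<k}\lfloor 2^j/j\rfloor=O(2^k/k).
\]
This number determines $k$ and $i$, and thus lets us compute the string. Hence
a string rejected at level $k$ has complexity at most $k-\log k+O(1)$. This is
less than $k-2$ for all $k$ above some constant $k_0$.

Now fix $x$ and let $k=C_U(x)+2$. If $k_0<k<|x|$, then $x$ appears at level $k$
and is not rejected. It takes some $p\in\Gamma_k(x)$, and $\tau(0p)$ is a
program for $x$ of length at most $k+O(1)$. Otherwise either $|x|\le k$, or $x$
is one of the finitely many strings with $C_U(x)+2\le k_0$. In both cases
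$\tau(1x)$ is $O(1)$-short.
\end{proof}

It remains to supply two families.

\begin{theorem}[Combinatorial form of Theorem~\ref{t:quadratic}]\label{t:random}
There is a computable dispersing family with $|\Gamma_k(x)|\le|x|$.
\end{theorem}

\begin{theorem}[Combinatorial form of Theorem~\ref{t:fast}]\label{t:explicit}
There is an explicit dispersing family.
\end{theorem}

With the first family, a string of length $n\ge1$ gets a list of at most
$1+(n-1)n\le n^2$ elements, which can be padded to exactly $n^2$. This gives
Theorem~\ref{t:quadratic}. The second family gives Theorem~\ref{t:fast}.

\section{The upper bounds}\label{s:upper}

\subsection{Proof of Theorem~\ref{t:random}}\label{s:random}

Fix $k$. If $|x|\ge2^k$, let $\Gamma_k(x)=\zo^k$; this is contained in no set
of density at most $1/4$. For each of the finitely many $x$ with $k<|x|<2^k$,
form $\Gamma_k(x)$ by drawing $|x|$ elements of $\zo^k$, all draws being
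uniform and independent.

Let $r=\lfloor 2^k/k\rfloor+1$ and fix $B$ with $\mu(B)\le1/4$. The events
$\Gamma_k(x)\subseteq B$ are independent and have probabilities at most
$4^{-|x|}$. So the probability that $r$ or more of them occur is at most
\[
\Bigl(\sum_{x:\,|x|>k}4^{-|x|}\Bigr)^{r}=2^{-kr}<2^{-2^k}.
\]
There are at most $2^{2^k}$ sets $B$, so some outcome of the draws is good for
all of them. Given $k$, we find the first such outcome by exhaustive
search.\qed

\subsection{Proof of Theorem~\ref{t:explicit}}

We first build the hash function (Lemmas~\ref{l:det}--\ref{l:hash}) and then
give the recursion. Throughout, $q$ is a power of $2$, and elements of $\F_q$
are identified with strings of length $\log q$. By~\cite{shoup}, we can
construct $\F_q$ and compute in it in time $\poly(\log q)$.

The first map and the bound on its images are due to Guruswami, Umans and
Vadhan~\cite{guv}. In place of their interpolation argument we count the roots
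of a determinant with multiplicity, as Guruswami and Kopparty~\cite{gk} do for
subspace designs.

Let $n,m\ge1$ and $h\ge2$ be integers, and let $P\in\F_2[X]$ be irreducible of
degree $n$. Regard $x\in\zo^n$ as a polynomial over $\F_2$ of degree less than
$n$. For $s\in\F_q$ put
\[
E_s(x)=\bigl(x_0(s),\dots,x_{m-1}(s)\bigr)\in\F_q^m,
\qquad\text{where } x_i=x^{h^i}\bmod P .
\]
By repeated squaring, $E_s(x)$ is computable in time
$\poly(n,m,\log h,\log q)$.

\begin{lemma}\label{l:det}
If $S\subseteq\zo^n$ and $|S|\le h^m$, then
$\sum_{s\in\F_q}|E_s(S)|\ge(q-nmh)\,|S|$.
\end{lemma}

\begin{proof}
Let $K=|S|$. Consider the $K\times K$ matrix over $\F_2[X]$ with entries
\[
A_{x,j}=x_0^{j_0}\cdots x_{m-1}^{j_{m-1}}\qquad(x\in S,\ 0\le j<K),
\]
where $j_0,\dots,j_{m-1}$ are the base-$h$ digits of $j$. Modulo $P$ this entry
is $x^j$, so $A$ reduces to a Vandermonde matrix with distinct nodes in the
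field $\F_2[X]/(P)$. Hence $\det A$ is a nonzero polynomial. Its degree is at
most $Knmh$.

Fix $s$ and group the rows by the value of $E_s(x)$. Rows in one group coincide
at $X=s$. In each group, subtract one row from all the others. This makes
$K-|E_s(S)|$ rows divisible by $X-s$, so $s$ is a root of $\det A$ of at least
that multiplicity. Therefore $\sum_s\bigl(K-|E_s(S)|\bigr)\le Knmh$.
\end{proof}

The second map discards one coordinate. For $u\in\F_q$ and
$w=(w_0,\dots,w_m)\in\F_q^{m+1}$ put
\[
\pi_u(w)=(w_1-uw_0,\ w_2-u^2w_0,\ \dots,\ w_m-u^mw_0)\in\F_q^m .
\]
This is an almost dual universal hash family, as constructed by Hayashi and
Tsurumaru~\cite{ht}. The next lemma is the leftover hash lemma for such
families, which goes back to~\cite{ds,fs}.

\begin{lemma}\label{l:proj}
Let $B\subseteq\F_q\times\F_q^m$ and $\varphi(w)=\Pr_u[(u,\pi_u(w))\in B]$,
with $u$ uniform in $\F_q$. Then
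$\sum_{w}\bigl(\varphi(w)-\mu(B)\bigr)^2\le mq^m$.
\end{lemma}

\begin{proof}
Let $g_u(w)$ be the indicator of $(u,\pi_u(w))\in B$ minus its mean over $w$.
Each $\pi_u$ is linear and onto, so these means average to $\mu(B)$, and
$\varphi-\mu(B)=\frac1q\sum_u g_u$.

Expand $g_u$ in the characters $w\mapsto(-1)^{\Tr(\xi\cdot w)}$, where
$\xi\in\F_q^{m+1}$. We have $\widehat g_u(0)=0$. Also, $g_u$ is invariant under
adding multiples of $(1,u,\dots,u^m)$, so $\widehat g_u(\xi)=0$ unless
$\xi_0+\xi_1u+\dots+\xi_mu^m=0$. Thus for each $\xi$ at most $m$ of the numbers
$\widehat g_u(\xi)$ are nonzero, and by Cauchy--Schwarz
$\bigl(\sum_u\widehat g_u(\xi)\bigr)^2\le m\sum_u\widehat g_u(\xi)^2$. Summing
over $\xi$ and using Parseval's identity and $|g_u|\le1$, we get
\[
\sum_w\Bigl(\sum_u g_u(w)\Bigr)^2\le m\sum_u\sum_w g_u(w)^2\le mq^{m+2}.
\]
Divide by $q^2$.
\end{proof}

We now compose the two maps. Let $\kappa$ be a sufficiently large absolute
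constant. For $k\ge\kappa$ put $b=\lceil k^{2/3}\rceil$ and write
\[
k=mb+d\qquad\text{with } 2b\le d<3b .
\]
Then $1\le m\le k^{1/3}$ and $4\le d\le k^{3/4}\le k/2$.

\begin{lemma}\label{l:hash}
For $k\ge\kappa$ and $1\le n\le k^3$ there is a map
$G\colon\zo^n\times\zo^d\to\zo^k$, computable uniformly in time $\poly(k)$,
such that for every $Y\subseteq\zo^n$ of size $k^32^{k-d}$ and every
$B\subseteq\zo^k$,
\[
\Pr_{y\in Y,\ \sigma\in\zo^d}[G(y,\sigma)\in B]\le\mu(B)+2/k .
\]
\end{lemma}

\begin{proof}
Let $q=2^b$ and $h=\lfloor q/k^5\rfloor$, and take the maps $E_s$ with $m+1$
coordinates. Split the seed as $\sigma=(s,u,v)$, where $s,u\in\F_q$ and $v$
consists of the remaining $d-2b$ bits. Put
\[
G(y,\sigma)=\bigl(\sigma,\ \pi_u(E_s(y))\bigr),
\]
a string of length $d+mb=k$.

Let $K=|Y|=k^3q^m$. Since $b\ge k^{2/3}$ and $m\le k^{1/3}$, for large $k$ we
have $q\ge k^3(2k^5)^{m+1}$, and so $h^{m+1}\ge(q/(2k^5))^{m+1}\ge K$. Also
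$n(m+1)h\le q/k$. By Lemma~\ref{l:det}, the average of $K-|E_s(Y)|$ over $s$ is
at most $K/k$.

Fix $s$ and $v$, and let $\varphi$ be the function of Lemma~\ref{l:proj} for
the set $B_{s,v}=\{(u,a):(s,u,v,a)\in B\}$. Using first $\varphi\le1$, and then
Cauchy--Schwarz with Lemma~\ref{l:proj}, we get
\begin{align*}
\sum_{y\in Y}\varphi(E_s(y))
&\le K-|E_s(Y)|+\sum_{w\in E_s(Y)}\varphi(w)\\
&\le K-|E_s(Y)|+K\mu(B_{s,v})+\sqrt{Kmq^m}.
\end{align*}
The square root equals $K\sqrt{m/k^3}\le K/k$. Divide by $K$ and average over
$s$ and $v$.
\end{proof}

\textbf{The construction.}
We define $\Gamma_k(x)$ for all $k\ge1$ and all nonempty $x$, by recursion on
$k$. Let $n=|x|$. If $k<\kappa$ or $n\ge2^k$, put $\Gamma_k(x)=\zo^k$.
Otherwise there are two steps.

\begin{enumerate}
\item \emph{Shorten.} Let $Q$ be the least power of $2$ with $Q\ge2nk+k^8$, so
that $Q\le nk^9\le2^{2k}$. Take the maps $E_s\colon\zo^n\to\F_Q^k$ with $h=2$,
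and put
\[
W(x)=\{(n,s,E_s(x)):s\in\F_Q\}.
\]
Write $n$ with $k$ bits and each field element with $2k$ bits, and pad with
zeros. In this way distinct triples become distinct strings of length $k^3$.

\item \emph{Cut and hash.} With $d$ and $G$ as in Lemma~\ref{l:hash}, put
\[
\Gamma_k(x)=\{G(y,\sigma):\ yz\in W(x),\ \ y,z\text{ nonempty},\ \
\sigma\in\Gamma_d(z)\}.
\]
\end{enumerate}

\textbf{The family is explicit.}
By induction on $k$, the procedure returns at most $2^\kappa nk^{60}$ strings,
counted with repetitions. This is clear in the base cases. Otherwise it makes
at most $Qk^3\le nk^{12}$ recursive calls, and each returns at most
$2^\kappa k^3d^{60}\le2^\kappa k^{48}$ strings. Every call returns at least one
string, and the recursion has depth at most $k$. So the number of calls and the
number of evaluations of $G$ are $\poly(n,k)$, and so is the running time.

\medskip
\textbf{The family is dispersing.}
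This is trivial for $k<\kappa$. For larger $k$, apply the following lemma to
the set of strings $x$ with $\Gamma_k(x)\subseteq B$. We write $\Gamma_k(S)$
for $\bigcup_{x\in S}\Gamma_k(x)$.

\begin{lemma}
If $k\ge4$ and $S$ is a set of at least $2^k/k$ nonempty strings, then
$\mu(\Gamma_k(S))\ge1/2+2/k$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k<\kappa$, or if $S$ contains a string of length
at least $2^k$, the density is $1$. Assume that neither holds. Passing to a
subset, we may also assume that $|S|\le2^k$.

Let $W=\bigcup_{x\in S}W(x)$. Apply Lemma~\ref{l:det} to the strings of each
length in $S$ separately. Different lengths give different triples, and
$Q-2nk\ge k^8$, so
\[
|W|\ge k^8|S|\ge k^72^k .
\]

Call a string \emph{heavy} if it is a prefix of at least $2^d$ elements of $W$.
The empty string is heavy and the elements of $W$ are not. Assign each element
of $W$ to its longest heavy prefix $y$. An element assigned to $y$ extends $y0$
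or $y1$, and this one-bit extension is not heavy. So fewer than $2^{d+1}$
elements are assigned to any one $y$, and there are at least $|W|/2^{d+1}$
heavy strings. They have at most $k^3$ different lengths. Hence there is a set
$Y$ of $k^32^{k-d}$ heavy strings of a common length, and this length is
positive because $|Y|>1$.

Each $y\in Y$ has at least $2^d$ tails $z$ with $yz\in W$. By the induction
hypothesis, the sets $\Gamma_d(z)$ for these tails together cover a fraction at
least $1/2+2/d$ of the seeds $\sigma\in\zo^d$. For every covered seed,
$G(y,\sigma)\in\Gamma_k(S)$ by construction. Lemma~\ref{l:hash} with
$B=\Gamma_k(S)$ now gives
\[
\frac12+\frac2d\ \le\ \Pr_{y\in Y,\,\sigma}[G(y,\sigma)\in\Gamma_k(S)]
\ \le\ \mu(\Gamma_k(S))+\frac2k .
\]
Since $d\le k/2$, the lemma follows.
\end{proof}

This proves Theorem~\ref{t:explicit}, and with it Theorem~\ref{t:fast}.

\end{document}
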